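\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
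\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathrm E}
\newcommand{\Q}{\mathrm Q}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\BDC}{\mathrm D^{\mathrm b}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\DRE}{\mathcal{DR}^{\E}}
\newcommand{\Dol}{\operatorname{Dol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ltens}{\otimes^{\mathrm L}}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\newcommand{\cihom}{\mathrm R\mathcal Ihom^+}
\newcommand{\lap}{{}^{\mathsf L}}
\newcommand{\ex}{\mathsf E}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\bM}{\mathsf M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

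\title[Enhanced specialization and the $V$-filtration]{Enhanced specialization and the Kashiwara-Malgrange filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The enhanced specialization, microlocalization and smash functors of D'Agnolo and Kashiwara are defined by topological means. We show that, on enhanced de Rham complexes, they are computed by the Kashiwara-Malgrange filtration. This holds in any dimension and codimension, for all complexes of $\D$-modules with specializable cohomology. Neither regularity nor holonomicity is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a complex manifold, $Y\subset X$ a closed complex submanifold of codimension $d$, and $T=T_YX$ its normal bundle. A coherent $\D_X$-module $\cM$ is called specializable along $Y$ if it admits a Kashiwara-Malgrange filtration. The graded module $\nu_Y(\cM)$ is then a $\D$-module on $T$, and its Fourier transform $\mu_Y(\cM)$ is a $\D$-module on $T^*=T^*_YX$. Holonomic modules are specializable along any submanifold.

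If $\cM$ is regular holonomic, the de Rham functor takes $\nu_Y(\cM)$ to Sato's specialization of $\DR_X(\cM)$, by the theorem of Kashiwara and Malgrange \cite{Kas83,Mal83}. This is false without regularity. For example, the module generated by $\e^{1/x}$ has zero specialization at $0\in\C$, whereas its de Rham complex has rank one on $\C\setminus\{0\}$.

\subsection{}
In \cite{DK19}, D'Agnolo and Kashiwara extended Sato's functors to enhanced ind-sheaves. Their functors $\E\nu_Y$ and $\E\mu_Y$ take values on the bordered compactifications $T_\infty$ and $T^*_\infty$, and agree with the classical ones on sheaves. For a vector bundle $V\to N$, they also defined a specialization at infinity, the smash functor $\E\sigma$, and proved the formula (\cite[Proposition~6.6]{DK19})
\begin{equation}\label{eq:DK}
\E\sigma_{V^*}(\lap K)\simeq\E\mu_N(K),
\end{equation}
where $\lap K$ is the enhanced Fourier-Sato transform of $K$.

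Suppose that $K$ is the enhanced de Rham complex $\DRE(\cM)$ of a $\D$-module. For $\cM$ regular holonomic, the theorem of Kashiwara and Malgrange identifies these objects. Our main result identifies them whenever $\nu_Y(\cM)$ is defined (see Theorems~\ref{th:nu} and \ref{th:mu}).

\begin{theorem*}
Let $\cM$ be a bounded complex of $\D_X$-modules whose cohomology is coherent and specializable along $Y$. There are isomorphisms, functorial in $\cM$,
\begin{align*}
\E\nu_Y\bigl(\DRE_X(\cM)\bigr)&\simeq\DRE_{T_\infty}\bigl(\nu_Y(\cM)\bigr),\\
\E\mu_Y\bigl(\DRE_X(\cM)\bigr)[d]&\simeq\DRE_{T^*_\infty}\bigl(\mu_Y(\cM)\bigr).
\end{align*}
\end{theorem*}

In particular, the irregular Riemann-Hilbert correspondence of \cite{DK16} commutes with specialization and microlocalization. The theorem also covers systems such as the heat equation $\partial_x-\partial_y^2$ along $\{x=0\}$, which is not holonomic and has divergent formal solutions. Specializability cannot be dropped (see Remark~\ref{re:sharp}).

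\subsection{}
This gives the following stronger form of \eqref{eq:DK} (see Theorem~\ref{th:smash}). Let $V\to N$ be holomorphic, and replace the zero section by any closed complex submanifold $Y\subset V$ of codimension $d$ which is submersive over $N$. Consider the natural maps
\[
T^*_YV\xrightarrow{\ \iota\ }Y\times_NV^*\xrightarrow{\ q\ }V^*.
\]
If $K$ is the enhanced de Rham complex of a module $\cM$ which is algebraic along the fibers of $V$ and specializable along $Y$, then
\[
\E\sigma_{Y\times_NV^*}\bigl(\ex^{\Re\langle y,\xi\rangle}\ctens\E q^!\,\lap K\bigr)
\simeq\E\iota_*\E\mu_Y(K)
\simeq\E\iota_*\DRE\bigl(\mu_Y(\cM)\bigr)[-d].
\]
The first isomorphism holds for any $K$, and is deduced formally from \eqref{eq:DK}. The second one rests on the theorem above.

\subsection{}
The closest earlier result is in \cite{DK20}, where D'Agnolo and Kashiwara treat holonomic modules on a curve. Using the Hukuhara-Levelt-Turrittin decomposition, they show that $\E\nu$ retains exactly the regular part of the formal module. In higher dimension, Hepler and Hohl \cite{HH22} recover the moderate and rapid decay de Rham complexes of a holonomic module from $\DRE(\cM)$. Sabbah \cite{Sab26} studies the corresponding nearby cycles, and compares their quotient with a formal de Rham complex. These are statements about ordinary sheaves on a real blow-up. The relation between vanishing cycles of irregular modules and growth of solutions was studied by Laurent \cite{Lau99}.

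\subsection{}
Our proof uses neither normal forms nor resolution of turning points. Let $s>0$ be the parameter of the normal deformation. We represent $\E\nu_Y(\cO^\E_X)$ by cochains whose values are holomorphic functions on small polydiscs, with moderate growth in $s$. The cochains decaying like $\exp(-s^{-\eps})$, for some $\eps>0$, form a complex which vanishes in the enhanced category. This scale of decay already appears in the germ formula of \cite{DK21}.

A specializable module is resolved by systems $s\partial_s-A-sB$, where $A$ is a constant matrix and $B$ is a differential operator of arbitrary order. The Neumann series of such a system diverges in general. However, cutting it after about $s^{-\eps}$ terms leaves an error which is negligible in the above sense.

The resolution is the usual one in the theory of the $V$-filtration. The iteration is the one used for Fuchsian Cauchy problems (see \cite{BG73}), and the truncation is classical in Gevrey asymptotics (see \cite{Ram78}). To extend $\nu_Y$ to complexes we use a completed transfer bimodule, an idea of Laurent and Malgrange \cite{LM95}.

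\subsection{}
Section~\ref{se:review} collects what we need on tempered functions, and Section~\ref{se:alg} deals with the algebraic specialization. The cochain model is built in Section~\ref{se:model}, and the comparison is proved in Section~\ref{se:comp}. Microlocalization and the smash functor are treated in Section~\ref{se:mu}.

\section{Review on tempered functions}\label{se:review}

The base field is $\C$. For bordered spaces and enhanced ind-sheaves we follow \cite{DK16,DK19}. Thus $t$ is the coordinate of $\R_\infty$, $\pi\colon\bM\times\R_\infty\to\bM$ is the projection, and $\Q$ is the quotient functor from ind-sheaves on $\bM\times\R_\infty$ to enhanced ind-sheaves on $\bM$. It kills the objects $\pi^{-1}F$. One sets $\ex^\varphi=\Q\,\C_{\{t+\varphi\geq0\}}$.

\subsection{Subanalytic sheaves}
Let $\bM=(M,C)$ be a real analytic bordered space. We call a subset of $M$ \emph{tame} if it is subanalytic and relatively compact in $C$. A real function on a tame set is tame if its graph is tame in $\bM\times\R_\infty$.

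A subanalytic sheaf is a sheaf on the site of tame open sets with finite coverings. Subanalytic sheaves embed into ind-sheaves. The embedding is exact, and commutes with tensor products, inverse images, and derived direct images by open embeddings (see \cite[Chapters 6 and 7]{KS01} and \cite{Ito21}).

Let $f\colon\bM\to Y$ be a morphism to a manifold, and $\cF$ an ordinary sheaf on $Y$. We still write $\cF$ for the subanalytic sheaf associated with $W\mapsto\cF(\overline{f(W)})$, that is, for the ind-sheaf $f^{-1}\beta_Y\cF$. This operation is exact and commutes with tensor products.

\subsection{Gauges}
A \emph{gauge} on a tame open set $W$ is a continuous tame function $\delta\colon W\to(0,1/2]$ such that $\{\delta\geq c\}$ is compact for all $c>0$. By \L ojasiewicz's inequality, any locally bounded tame function on $W$ is bounded by a power of $1/\delta$. In particular, any positive continuous tame function is bounded below by a gauge.

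If $W$ is tame in $(\R_\infty)^k$, there are a locally finite smooth partition of unity $(\chi_\nu)$ on $W$, and points $a_\nu\in W$, such that
\begin{equation}\label{eq:whitney}
|\zeta-a_\nu|<\delta(\zeta)\ \text{ for }\zeta\in\operatorname{supp}\chi_\nu,
\qquad \sum_\nu|\partial^\alpha\chi_\nu|\leq\delta^{-N_\alpha}\ \text{ for all }\alpha.
\end{equation}
This is Whitney's construction \cite[Theorem~1.4.10]{Hor90}, applied to the Lipschitz gauge $\inf_{\zeta'}\bigl(\delta(\zeta')+|\zeta-\zeta'|/2\bigr)$, where $\delta$ is extended by zero.

\subsection{Tempered functions}
A smooth function on $W$ is \emph{tempered} if each of its derivatives is bounded by a continuous tame function. Tempered functions form a subanalytic sheaf $\cC_\bM$. Like the sheaf $\D b^{\mathrm t}_\bM$ of tempered distributions, it has no higher cohomology on tame open sets (\cite[\S7.2]{KS01}).

\begin{lemma}\label{le:poincare}
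Let $J$ be an open interval with coordinate $t$, and let $r\colon\bM\times J_\infty\to\bM$ be the projection. Then $\partial_t$ is surjective on $\cC_{\bM\times J_\infty}$, with kernel $r^{-1}\cC_\bM$.
\end{lemma}

\begin{proof}
We may work in a chart, with $J$ bounded. Decompose a tame open set $W$ into cells. Each cell contains the graph of a continuous tame function $\sigma_0$ on its base. Extend $\sigma_0$ continuously to a tame open neighborhood $U$ of the base, keeping its graph in $W$. The tame open set
\[
W'=\{(x,t)\,;\ x\in U,\ \{x\}\times[\sigma_0(x),t]\subset W\}
\]
contains the cell. It is thus enough to argue on $W'$.

A tempered function on $W'$ killed by $\partial_t$ depends only on $x$. It is tempered on $U$, as one sees along the graph of $\sigma_0$.

Let $2\eta(x)$ be the distance from $(x,\sigma_0(x))$ to the complement of $W'$. By \eqref{eq:whitney} with a small gauge, $\sigma=\sum\sigma_0(a_\nu)\chi_\nu$ is tempered on $U$ and $|\sigma-\sigma_0|\leq\eta$. If $f$ is tempered, so is its primitive $\int_{\sigma(x)}^tf(x,t')\,dt'$. Indeed, the path lies in the segment spanned by $t$ and $\sigma_0(x)\pm\eta(x)$, a compact subset of $W'$ which depends continuously and tamely on $(x,t)$.
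\end{proof}

\subsection{Enhanced de Rham functor}
Let $X$ be a complex manifold. For a sheaf $\cF$ of functions or distributions on $X\times\R_\infty$, possibly with parameters, let $\Dol(\cF)$ be the complex of forms in $d\bar x$ and $dt$ with coefficients in $\cF$ and differential
\[
\bar\partial+dt\wedge(\partial_t-1).
\]
It starts in degree zero. By \cite[\S8]{DK16}, one has $\cO_X^\E\simeq\Q\Dol(\D b^{\mathrm t}_{X\times\R_\infty})[1]$.

\begin{lemma}\label{le:smooth}
The inclusion $\cC\subset\D b^{\mathrm t}$ induces an isomorphism $\Q\Dol(\cC_{X\times\R_\infty})[1]\simeq\cO_X^\E$.
\end{lemma}

\begin{proof}
Let $\cF$ be $\cC$ or $\D b^{\mathrm t}$. On $X\times\C_\infty$, with coordinate $t+it'$ on $\C$, consider the Koszul complex of $\cF$ for the operators $\bar\partial_X$, $\partial_t+i\partial_{t'}$ and $\partial_t-1$. The Dolbeault complexes of $\cC$ and $\D b^{\mathrm t}$ are quasi-isomorphic by \cite[Theorem~10.5]{KS96}, and hence so are the two Koszul complexes.

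Subtracting the third operator from the second, and conjugating by the tempered function $\e^{it'}$, we may replace the second operator by $\partial_{t'}$. Let $r$ be the projection forgetting $t'$. Then $\mathrm Rr_*\cF=r_*\cF$, and $\partial_{t'}$ is surjective on $r_*\cF$ with kernel $\cF_{X\times\R_\infty}$. Thus $\mathrm Rr_*$ takes the Koszul complex to $\Dol(\cF_{X\times\R_\infty})$.
\end{proof}

We work with right $\D$-modules, so that $\DRE_X(\cM)=\cM\ltens_{\D_X}\cO^\E_X$.

For a holomorphic vector bundle $V\to N$, let $\cO_{[V]}$ and $\D_{[V]}$ be the sheaves on $N$ of functions and differential operators which are polynomial along the fibers. Let $\overline V$ be the fiberwise projective compactification, and $\cO^\E_{V_\infty}$ the restriction of $\cO^\E_{\overline V}$ to $V_\infty=(V,\overline V)$. For $\cP\in\BDC_{\mathrm{coh}}(\D_{[V]}^{\mathrm{op}})$, set
\[
\DRE_{V_\infty}(\cP)=\cP\ltens_{\D_{[V]}}\cO^\E_{V_\infty}.
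\]
This is the restriction to $V_\infty$ of the enhanced de Rham complex of the meromorphic extension of $\cP$ to $\overline V$.

The following is \cite[Theorem~1.2]{KS16}. Let $f\colon Z\to X_1$ and $g\colon Z\to X_2$ be holomorphic maps, with $g$ proper. Let $\cL$ be a good holonomic left $\D_Z$-module, and $\cM$ a bounded complex of $\D_{X_1}$-modules with quasi-good cohomology. Then
\begin{multline}\label{eq:KS}
\DRE_{X_2}\bigl(\mathrm Dg_*(\mathrm Df^*\cM\otimes^{\mathrm D}\cL)\bigr)\\
\simeq\E g_*\cihom\bigl(\mathcal Sol^\E_Z(\cL),\E f^!\DRE_{X_1}(\cM)\bigr)[\dim X_1-\dim Z].
\end{multline}
As this isomorphism is composed of canonical morphisms, quasi-goodness is only needed locally over $X_2$. We will apply it to meromorphic extensions of coherent $\D_{[V]}$-modules, which are quasi-good locally over $N$.

\section{Specialization of $\D$-modules}\label{se:alg}

From now on, $Y\subset X$ is a closed complex submanifold, $\cI$ its ideal, and $\tau\colon T\to Y$ its normal bundle. We write $\D=\D_X|_Y$. In this section we put the algebraic specialization in a form suited to the normal deformation.

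\subsection{The Rees ring}
Let $V_k\D$ be the sheaf of operators sending $\cI^j$ to $\cI^{j-k}$ for all $j$, where $\cI^j=\cO_X$ for $j\leq0$. Let $s$ be a new variable, and let $\nabla=s\partial_s$ commute with $\D$. Consider the sheaves of rings on $Y$
\[
\cO^\nd=\bigoplus_{k\in\Z}\cI^{-k}|_Y\,s^k,\qquad
\cR=\bigoplus_{k\in\Z}V_k\D\,s^k,\qquad
\cA=\bigoplus_{j\geq0}\cR\,\nabla^j.
\]
One has $\cA[s^{-1}]=\D\otimes\C[s^{\pm1}]\langle\nabla\rangle$. The ring $\cR$ is coherent and Noetherian, since its graded ring for the order filtration is a finitely presented commutative $\cO_X|_Y$-algebra (see \cite[Appendix~A]{Kas03}).

By a chart we always mean coordinates $(x,y)$ on $X$ with $Y=\{x=0\}$. Set
\[
v=x/s,\qquad z=(v,y),\qquad\theta=\textstyle\sum_ix_i\partial_{x_i},\qquad\vartheta=\nabla+\theta.
\]
Then $\cR$ is generated by $s$, $v$, $\partial_z$ and the holomorphic functions of $(sv,y)$, and $\vartheta$ is the operator $s\partial_s$ at fixed $z$. For $c\geq1$, Taylor expansion in $s$ gives
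\[
\cO^\nd/s^c\cO^\nd\simeq\cO_{[T]}[s]/(s^c),\qquad\cR/s^c\cR\simeq\D_{[T]}[s]/(s^c).
\]
The class of $\vartheta$ modulo $s$ is central and independent of the chart. Hence $\cA/s\cA=\D_{[T]}\otimes\C[\vartheta]$ globally.

\subsection{Specializable modules}
Set $\Sigma=\{\lambda\in\C\,;\ 0\leq\Re\lambda<1\}$. Let $\cM$ be a coherent right $\D_X$-module. An exhaustive filtration $V_\bullet\cM$ of $\cM|_Y$, compatible with $V_\bullet\D$, is good if its Rees module $\cR\cM=\bigoplus_kV_k\cM\,s^k$ is coherent over $\cR$. One calls $\cM$ \emph{specializable} if, locally on $Y$, there are a good filtration and a polynomial $b\neq0$ with
\[
(V_k\cM)\,b(\theta-k)\subset V_{k-1}\cM\quad\text{for all }k.
\]
In this case there is a unique good filtration for which $b$ can be chosen with its roots in $\Sigma$ (see \cite{Kas83,LM95}). This is the Kashiwara-Malgrange filtration. It is globally defined and functorial, and $\gr\cM=\cR\cM/(\cR\cM)s$ is a coherent $\D_{[T]}$-module. We denote by $\BDC_{\mathrm{sp}}(\D_X^{\mathrm{op}})$ the full subcategory of $\BDC(\D_X^{\mathrm{op}})$ of complexes with specializable cohomology.

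We make $\cR\cM$ a right $\cA$-module by $(ms^k)\nabla=-k\,ms^k$. The condition above then reads $(\cR\cM)\,b(\vartheta)\subset(\cR\cM)s$. Letting $\nabla$ act by zero on $\cM$, we have $\cR\cM[s^{-1}]=\cM\otimes_{\D[\nabla]}\cA[s^{-1}]$. Since $\cA[s^{-1}]$ is flat over both $\cA$ and $\D[\nabla]$, this gives
\begin{equation}\label{eq:invert}
\cR\cM\ltens_\cA\cF\simeq\cM\ltens_{\D[\nabla]}\cF
\end{equation}
for any bounded complex $\cF$ of left $\cA[s^{-1}]$-modules.

\begin{definition}
An \emph{elementary operator} is an $n\times n$ matrix, defined in a chart, of the form
\[
P=\vartheta-A-sB,
\]
where $A$ is constant with eigenvalues in $\Sigma$, and $B$ has entries in $\cR$. We set $\cL_P=\cA^n/P\cA^n$.
\end{definition}

Since $P$ is monic in $\vartheta$, the module $\cL_P$ is free of rank $n$ over $\cR$, and $\cL_P\ltens_\cA\cF$ is the cone of $P\colon\cF^n\to\cF^n$.

\begin{lemma}\label{le:devissage}
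Let $\cF$ be a bounded complex of left $\cA$-modules, either of sheaves on $Y$ or of subanalytic sheaves on $T_\infty\times\R_\infty$. Assume that $\cL_P\ltens_\cA\cF\simeq0$ for every elementary operator $P$, over the open set where $P$ is defined. Then $\cR\cM\ltens_\cA\cF\simeq0$ for every specializable module $\cM$.
\end{lemma}

\begin{proof}
Work near a point of $Y$, and fix a monic polynomial $b$ of positive degree with roots in $\Sigma$. Consider the class of right $\cA$-modules $\cL$ which are coherent over $\cR$, have no $s$-torsion, and satisfy $\cL\,b(\vartheta)\subset\cL s$. For a suitable $b$, it contains $\cR\cM$.

Let $l$ be a finite row of generators of such an $\cL$ over $\cR$. The row $l'=(l,l\vartheta,\dots,l\vartheta^{\deg b-1})$ satisfies $l'\vartheta=l'(A+sB)$, where $A$ is a block companion matrix of $b$ and $B$ has entries in $\cR$. This yields an exact sequence
\[
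0\to\cL'\to\cL_P\to\cL\to0.
\]
As $\cL$ has no $s$-torsion, $\cL'/\cL's$ embeds into $\cL_P/\cL_Ps$, which is killed by $b(\vartheta)$. So $\cL'$ belongs to the same class, and $\cL\ltens_\cA\cF\simeq\cL'\ltens_\cA\cF[1]$. These complexes are bounded above independently of $\cL$. By iteration, each cohomology sheaf of $\cL\ltens_\cA\cF$ vanishes over a neighborhood of the given point.
\end{proof}

\subsection{The transfer bimodule}
For $c\geq1$, let $\cT_c$ be the sheaf of linear maps $\cO_{[T]}\to\cO^\nd/s^c\cO^\nd$ which, in a chart, have the form $\sum_{0\leq k<c}s^kD_k$ with $D_k\in\D_{[T]}$. This condition does not depend on the chart. Indeed, a chart lifts $g\in\cO_{[T]}$ to the function $g(z)$, and a second chart lifts it to $g(z+s\psi)$, where $\psi$ has entries in $\cO^\nd$. The two liftings are related by
\begin{equation}\label{eq:taylor}
g(z+s\psi)\equiv\sum_{|\alpha|<c}\frac{(s\psi)^\alpha}{\alpha!}\,\partial_z^\alpha g(z)\pmod{s^c}.
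\end{equation}
Composition makes $\cT_c$ an $(\cA,\D_{[T]})$-bimodule. Set
\[
\Lambda=\bigoplus_{\lambda\in\Sigma}s^\lambda\,\C[\log s],\qquad
\cK_0=\varprojlim_c(\Lambda\otimes\cT_c),\qquad\cK=\cK_0[s^{-1}].
\]
Here $\cR$ acts on $\cT_c$, and $\nabla$ acts by the Leibniz rule. In a chart, $\cK$ is the sheaf of formal Laurent series in $s$ with coefficients in $\Lambda\otimes\D_{[T]}$.

\begin{definition}
For $\cM\in\BDC_{\mathrm{sp}}(\D_X^{\mathrm{op}})$, set
\[
\nu_Y(\cM)=\cM\ltens_{\D[\nabla]}\cK\,[-1]\ \in\BDC(\D_{[T]}^{\mathrm{op}}).
\]
\end{definition}

\begin{lemma}\label{le:formal}
\begin{itemize}
\item[(i)] An elementary operator $P$ is surjective on $\cK^n$. Its kernel is the free right $\D_{[T]}$-module on the columns of a matrix $U$ over $\cK_0$ with $U\equiv s^A$ modulo $s\cK_0$.
\item[(ii)] For a specializable module $\cM$, there is a functorial isomorphism $\nu_Y(\cM)\simeq\gr\cM$.
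\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $\vartheta-A$ is bijective on $s^k\Lambda^n$ for $k\neq0$. It is surjective on $\Lambda^n$, with kernel $s^A\C^n$. One concludes by solving order by order in $s$.

\smallskip\noindent(ii) For the same reason, $P$ is bijective on $(s\cK_0)^n$ and on $(\cK/\cK_0)^n$. Hence
\[
\nu_Y(\cM)[1]
\underset{(1)}\simeq\cR\cM\ltens_\cA(\cK_0/s\cK_0)
\underset{(2)}\simeq\gr\cM\ltens_{\C[\vartheta]}\Lambda
\underset{(3)}\simeq\gr\cM[1].
\]
Here $(1)$ follows from \eqref{eq:invert} and Lemma~\ref{le:devissage}, and $(2)$ from $\cK_0/s\cK_0=\Lambda\otimes\D_{[T]}$. For $(3)$, let $\C[\vartheta]'$ be obtained by inverting $\vartheta-\lambda$ for all $\lambda\in\Sigma$. Then $\gr\cM\otimes_{\C[\vartheta]}\C[\vartheta]'=0$, and $\Lambda\simeq\C[\vartheta]'/\C[\vartheta]$ by $s^\lambda(\log s)^k/k!\mapsto(\vartheta-\lambda)^{-k-1}$.
\end{proof}

Thus $\nu_Y$ extends the usual specialization to complexes, and $H^j\nu_Y(\cM)\simeq\gr H^j\cM$.

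\section{Specialization of enhanced holomorphic functions}\label{se:model}

We describe $\E\nu_Y(\cO_X^\E)$ by a tempered version of the Alexander-Spanier complex. Its coefficients are holomorphic on polydiscs, so that Cauchy's inequalities apply to them.

\subsection{Tempered cochains}
Let $X^\nd_\infty$ be the bordered normal deformation of the real manifold underlying $X$, with parameter $s\in\R$, and let $\Omega=\{s>0\}$. There are morphisms
\[
T_\infty\xrightarrow{\ i\ }X^\nd_\infty\xleftarrow{\ j\ }\Omega_\infty\simeq X\times(\R_{>0})_\infty\xrightarrow{\ p\ }X,
\]
and $\E\nu_Y=\E i^{-1}\,\E j_*\,\E p^{-1}$ by definition (\cite[\S\S2.4, 4.3]{DK19}). We keep the same letters for the products of these morphisms with $\R_\infty$. A chart gives coordinates $(z,s)$ on $X^\nd$, and we write $\zeta=(z,t)$.

A tame open set $W\subset T\times\R$ is \emph{small} if the closure of its image in $Y$ lies in a chart. Any tame open set is a finite union of small ones. We will define presheaves on small sets, and use the same notation for the associated subanalytic sheaves. For example, $\cS=i^{-1}j_*\cC_{\Omega_\infty\times\R_\infty}$ is given by the tempered functions on $\{\zeta\in W,\ 0<s<\delta(\zeta)\}$, in the limit over gauges $\delta$.

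\begin{definition}
Let $m\geq0$, and let $G$ range over the tame open neighborhoods of the diagonal copy of $W$ in $W^{m+1}\times(X^\nd\times\R)$. Set $G^+=G\cap\{s>0\}$.
\begin{itemize}
\item[(i)] Consider the functions $u(\zeta_0,\dots,\zeta_m;\zeta,s)$ on $G^+$ which are smooth in $(\zeta,s)$, and such that each derivative in $(\zeta,s)$ is bounded by a continuous tame function on $G^+$. Let $\cS^m(W)$ be the inductive limit of these spaces over $G$. No regularity in $\zeta_0,\dots,\zeta_m$ is required.
\item[(ii)] Let $\cN^m\subset\cS^m$ consist of the $u$ which are holomorphic in $z$ and satisfy $\partial_tu=u$.
\item[(iii)] Let $\cH^m$ be defined like $\cN^m$, but without the variable $s$, using neighborhoods of the diagonal in $W^{m+1}\times(T\times\R)$.
\end{itemize}
These are complexes for the coboundary $\sum_k(-1)^ku(\dots,\widehat{\zeta_k},\dots;\zeta,s)$.
\end{definition}

The definitions are independent of the chart. Acting in the variables $(z,s)$, the ring $\cA[s^{-1}]$ operates on $\cN^\bullet$, and $\D_{[T]}$ operates on $\cH^\bullet$.

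In a chart, with the maximum norm, a cofinal family of neighborhoods is given by
\[
G_\delta=\{|\zeta_k-\zeta_0|<\delta(\zeta_0),\ |\zeta-\zeta_0|<\delta(\zeta_0),\ |s|<\delta(\zeta_0)\},
\]
for $\delta$ a small gauge. One could equally center them at $\zeta$. If $G_{2\delta}\subset G$, then $G_\delta\cap\{s\geq c\}$ is relatively compact in $G^+$ for all $c>0$. By \L ojasiewicz's inequality, the growth condition in (i) thus amounts to
\[
|\partial^\alpha_{\zeta,s}u|\leq s^{-N_\alpha}\quad\text{on }G_\delta^+,
\]
for one gauge $\delta$ and all $\alpha$.

\begin{lemma}\label{le:model}
There are quasi-isomorphisms of complexes of $\cA[s^{-1}]$-modules
\[
\cN^\bullet\to\Dol(\cS^\bullet)\leftarrow\Dol(\cS),
\]
where the middle term is the total complex. Similarly, $\cH^\bullet\simeq\Dol(\cC_{T_\infty\times\R_\infty})$ over $\D_{[T]}$.
\end{lemma}

\begin{proof}
We argue on a small set $W$. Since $d\bar x=s\,d\bar v$ on the fibers of $s$, forms can be written in terms of $d\bar z$ and $dt$.

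\smallskip\noindent(a) The sequence $0\to\cS\to\cS^0\to\cS^1\to\cdots$ is exact. Indeed, let $u\in\cS^m$ be a cocycle. Take a partition of unity \eqref{eq:whitney} for a sufficiently small gauge $\delta$, and set
\[
u'(\zeta_1,\dots,\zeta_m;\zeta,s)=\sum_\nu\chi_\nu(\zeta)\,u(a_\nu,\zeta_1,\dots,\zeta_m;\zeta,s).
\]
This is defined for $|\zeta_k-\zeta|<\delta(\zeta)$ and $0<s<\delta(\zeta)$, and satisfies the growth condition by \eqref{eq:whitney}. The cocycle relation shows that its coboundary is $u$.

\smallskip\noindent(b) The complex $\Dol(\cS^m)$ is a resolution of $\cN^m$. Indeed, take a closed form of positive degree on $G_\delta^+$, and fix $\zeta_0,\dots,\zeta_m$. Multiply it by $\e^{t_0-t}$, and rescale $\zeta-\zeta_0$ by $1/\delta(\zeta_0)$. We get a form closed for $\bar\partial+d_t$ on the product of the unit polydisc and $(-1,1)$, with $s$ as a parameter.

Integration in $t$ and the usual proof of the Dolbeault lemma, with fixed cut-off functions, give a primitive on the product of half the size. It is obtained by a fixed linear operator, continuous for the $C^\infty$ topologies and commuting with $\partial_s$. Scaling back multiplies the bounds by powers of $1/\delta(\zeta_0)<1/s$. So the primitive has coefficients in $\cS^m$.

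\smallskip
The first statement follows from (a) and (b). For the second, omit $s$ throughout.
\end{proof}

\begin{proposition}\label{pr:model}
One has $\cO^\E_{T_\infty}\simeq\Q\,\cH^\bullet[1]$. For $\cM\in\BDC_{\mathrm{coh}}(\D_X^{\mathrm{op}})$, there is a functorial isomorphism
\[
\E\nu_Y\bigl(\DRE_X(\cM)\bigr)\simeq\Q\bigl(\cM\ltens_{\D[\nabla]}\cN^\bullet\bigr).
\]
\end{proposition}

\begin{proof}
The first statement follows from Lemmas~\ref{le:smooth} and \ref{le:model}.

By Lemma~\ref{le:poincare}, $p^{-1}\Dol(\cC_{X\times\R_\infty})[1]$ is the cone of $\nabla$ on $\Dol(\cC_{\Omega_\infty\times\R_\infty})$. The terms of this complex are acyclic for $j_*$. By Lemma~\ref{le:smooth}, $\E\nu_Y(\cO^\E_X)$ is thus represented by the cone of $\nabla$ on $\Dol(\cS)$, or equivalently on $\cN^\bullet$. Finally, tensoring with $\cM$ commutes with $p^{-1}$ and $i^{-1}$. It also commutes with $\mathrm Rj_*$, since $\cM$ has finite free resolutions locally on $X$.
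\end{proof}

\subsection{Exponentially small cochains}
For $\eps>0$, set $w_\eps=\exp(-s^{-\eps})$. This function is tempered, and so is $w_\eps/w_{\eps'}$ for $\eps'<\eps$. Consider the subcomplex of $\cA[s^{-1}]$-modules
\[
\cZ^\bullet=\bigcup_{\eps>0}w_\eps\,\cN^\bullet\ \subset\cN^\bullet.
\]
The next lemma is the point where the enhancement is used.

\begin{lemma}\label{le:small}
For $\cM\in\BDC_{\mathrm{coh}}(\D_X^{\mathrm{op}})$, the complex $\cM\ltens_{\D[\nabla]}\cZ^\bullet$ has bounded cohomology and is killed by $\Q$.
\end{lemma}

\begin{proof}
Multiplication by $w_\eps$ is injective, and commutes with the differentials and morphisms of Lemma~\ref{le:model}. Passing to the limit, we get $\cZ^\bullet\simeq\Dol(\cS')$ with $\cS'=\bigcup_\eps w_\eps\cS$. This proves boundedness. The vanishing is local on $Y$, where $\cM$ has a finite free resolution. So it suffices to show that $\Q$ kills the cone of $\partial_t-1$ on $\cS'$.

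For large $N$, one has $|t|\leq s^{-\eps/2}$ on $\{0<s<(2+t^2)^{-N}\}$. Hence the functions $\e^{\pm t}w_\eps/w_{\eps/2}$ are tempered there. It follows that multiplication by $\e^t$ is an automorphism of $\cS'$, and it conjugates $\partial_t$ to $\partial_t-1$.

Since $\mathrm Rj_*$ and $i^{-1}$ commute with $\pi^{-1}$, Lemma~\ref{le:poincare} shows that $\partial_t$ is surjective on $\cS$, with kernel $\pi^{-1}i^{-1}j_*\cC_{\Omega_\infty}$. Therefore $\partial_t$ is surjective on $\cS'$, with kernel $\pi^{-1}\bigl(\bigcup_\eps w_\eps\,i^{-1}j_*\cC_{\Omega_\infty}\bigr)$. This kernel is killed by $\Q$.
\end{proof}

\subsection{Order of growth}
Fix $m$, and omit it from the notation. For $c\in\Z$, let $F_c\subset\cN$ consist of the cochains satisfying
\[
|u|\leq h(\zeta_0)\,s^c\,|\log s|^N
\]
on some $G^+$, for some $N\geq0$ and some continuous tame function $h$ on $W$. One has $\cN=\bigcup_cF_c$ and $sF_c=F_{c+1}$. By Cauchy's inequalities, $F_c$ is stable under $\cR$. The largest $\cA$-submodule of $F_c$ is
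\[
\cN_c=\{u\in\cN\,;\ \nabla^ju\in F_c\text{ for all }j\geq0\}.
\]
One has $\cZ\subset\cN_c$ and $s\cN_c=\cN_{c+1}$. The projective limit of subanalytic sheaves
\[
\widehat\cN=\varprojlim_c\cN/\cN_c
\]
is thus an $\cA[s^{-1}]$-module, and there is a natural morphism $\cN/\cZ\to\widehat\cN$.

\begin{lemma}\label{le:kappa}
There is a morphism of complexes of $\cA[s^{-1}]$-modules
\[
\kappa\colon\cK\otimes_{\D_{[T]}}\cH^\bullet\to\widehat\cN^\bullet
\]
which, in any chart, is given termwise by $s^k\varphi D\otimes g\mapsto s^k\varphi(s)\,Dg$, for $\varphi\in\Lambda$ and $D\in\D_{[T]}$.
\end{lemma}

\begin{proof}
In a chart, regard $g\in\cH$ as a cochain independent of $s$. Then $s^k\varphi(s)g\in\cN_k$. So the formula defines compatible morphisms $(\cK/s^c\cK_0)\otimes_{\D_{[T]}}\cH\to\cN/\cN_c$. They commute with the coboundary, and are $\cA$-linear because $s^c\cR\,\cN_k\subset\cN_{k+c}$.

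For independence of the chart, we must check that the two sides of \eqref{eq:taylor} differ by an element of $\cN_c$ when $g\in\cH$. For a small gauge $\delta$, this difference extends holomorphically to complex $s$ with $|s|<\delta(\zeta_0)$. It is bounded there by a continuous tame function of $\zeta_0$, and vanishes to order $c$ at $s=0$. The claim follows from Schwarz's lemma and Cauchy's inequalities.
\end{proof}

\section{The comparison theorem}\label{se:comp}

We first solve elementary systems in cochains, and then apply Lemma~\ref{le:devissage}.

Until Proposition~\ref{pr:key}, we fix an elementary operator $P=\vartheta-A-sB$, a degree $m$, and a small set $W$ whose image in $Y$ is relatively compact in the domain of $P$. All cochains are sections over $W$ of the presheaves defined above. Set $P_0=\vartheta-A$. Division by $P$ gives
\begin{equation}\label{eq:division}
\vartheta^j=B_j+C_jP\qquad(j\geq0),
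\end{equation}
for some matrices $B_j$ over $\cR$ and $C_j$ over $\cA$.

\subsection{The constant part}

\begin{lemma}\label{le:constant}
Let $c\in\Z$.
\begin{itemize}
\item[(i)] For $f\in F_c^n$, there is $u\in F_c^n$ with $P_0u=f$.
\item[(ii)] The kernel of $P_0$ on $\cN^n$ is $s^A\cH^n$. It lies in $\cN_0^n$, and meets $F_1^n$ only in $0$.
\item[(iii)] Let $u\in F_c^n$ and $Pu\in F_{c+1}^n$. Then $u\in F_{c+1}^n$ if $c\neq0$, and $u\in s^A\cH^n+F_1^n$ if $c=0$.
\item[(iv)] If $u\in F_c^n$ and $Pu\in\cN_c^n$, then $u\in\cN_c^n$.
\end{itemize}
\end{lemma}

\begin{proof}
As the eigenvalues of $A$ lie in $\Sigma$, there are $C>0$ and $a<1$ such that
\begin{equation}\label{eq:rA}
\|r^A\|\leq Cr^a\ \text{ for }r\geq1,\qquad\|r^A\|\leq C(1+|\log r|)^n\ \text{ for }0<r\leq1.
\end{equation}

\smallskip\noindent(i) Let the bound on $f$ hold on $G_\delta^+$. For $c\geq1$, take $u=Hf$, where
\[
(Hf)(s)=\int_0^s(s/\sigma)^Af(\sigma)\,\frac{d\sigma}\sigma
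\]
and the other variables are parameters. For $c\leq0$, replace the lower limit by $s_0=\delta(\zeta_0)/2$, and restrict to $s<s_0$. In both cases \eqref{eq:rA} gives the required bound on $u$. The function $u$ is holomorphic in $z$ and satisfies $\partial_tu=u$. Its derivatives are then bounded by Cauchy's inequalities and the equation $\vartheta u=Au+f$.

\smallskip\noindent(ii) If $P_0u=0$, then $g=s^{-A}u$ is independent of $s$. Evaluating at $s_0$ shows that $g\in\cH^n$. Conversely, $s^A\cH^n$ lies in $\cN_0^n$ and is killed by $P_0$. If $u\in F_1^n$, then $s^{-A}u\to0$ as $s\to0$ by \eqref{eq:rA}, so that $g=0$.

\smallskip\noindent(iii) One has $P_0u=Pu+sBu\in F_{c+1}^n$. By (i) and (ii), $u=u'+s^Ag$ with $u'\in F_{c+1}^n$. If $c<0$, then $s^Ag\in F_0^n\subset F_{c+1}^n$. If $c>0$, then $s^Ag\in F_1^n$, so that $g=0$.

\smallskip\noindent(iv) follows from \eqref{eq:division}.
\end{proof}

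\subsection{Truncated Neumann series}

\begin{lemma}\label{le:neumann}
\begin{itemize}
\item[(i)] For $f\in F_1^n$, there is $u\in F_1^n$ with $Pu-f\in\cZ^n$.
\item[(ii)] If $u\in F_1^n$ and $Pu\in\cZ^n$, then $u\in\cZ^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell\geq1$ bound the order of $B$, and set $\eps=1/(2\ell)$ and $S=H\circ sB$. We begin with an estimate for the powers of $S$.

Fix a small gauge $\delta$. Let $g$ be a cochain with $|g|\leq s\,\varphi(s)$ on $G_\delta^+$, where $\varphi$ is non-decreasing. By \eqref{eq:rA}, $Hg$ satisfies the same bound up to the factor $C/(1-a)$. By Cauchy's inequalities, applying $B$ and decreasing the radius of the $z$-polydisc by $\delta(\zeta_0)/(2k)$ multiplies a bound by $k^\ell$ times a continuous tame function of $\zeta_0$. Doing this $k$ times, we get
\[
|S^kg|\leq\bigl(h(\zeta_0)\,k^\ell s\bigr)^k\,s\,\varphi(s)\quad\text{for }|z-z_0|<\delta(\zeta_0)/2,
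\]
with $h$ continuous, tame, and independent of $k$, $g$ and $\varphi$. Choose a gauge $\delta'\leq\delta$ with $2^\ell h\sqrt{\delta'}\leq\e^{-1}$. If $k\leq2s^{-\eps}$, then $k^\ell s\leq2^\ell\sqrt s$. Hence
\begin{equation}\label{eq:Sk}
|S^kg|\leq\e^{-k}s\,\varphi(s)\quad\text{for }0\leq k\leq2s^{-\eps},\ \ |z-z_0|<\delta(\zeta_0)/2,\ \ s<\delta'(\zeta_0).
\end{equation}
Let $G'$ be the part of $G_\delta^+$ where $|z-z_0|<\delta(\zeta_0)/4$ and $s<\delta'(\zeta_0)$. It contains $G^+_{\delta'/4}$.

\smallskip\noindent(i) Since $f-PHf=sBHf$, we may assume that $f\in F_2^n$. Then $Hf\in F_2^n$, and we can choose $\delta$ such that $|Hf|\leq s$ on $G_\delta^+$. Set $u_k=S^kHf$, so that
\[
P_0u_0=f,\qquad P_0u_{k+1}=sBu_k.
\]
These relations give $\vartheta^ju_k=\sum_{i=0}^jB_{j,i}\,u_{k-i}$ for $k\geq j$, where the $B_{j,i}$ are matrices over $\cR$ independent of $k$. For $k<j$, they express $\vartheta^ju_k$ through derivatives of $f$ and $z$-derivatives of $u_0,\dots,u_k$. By \eqref{eq:Sk} with $\varphi=1$, we obtain
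\begin{equation}\label{eq:uk}
|\vartheta^j\partial_z^\alpha u_k|\leq s^{-N_{j,\alpha}}\,\e^{-k}\quad\text{on }G',\text{ for }k\leq2s^{-\eps},
\end{equation}
with $N_{j,\alpha}$ independent of $k$.

Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[3/2,+\infty)$. Set $\gamma_k(s)=\chi(ks^\eps)$, and note that $\vartheta^j\gamma_k$ is bounded uniformly in $k$ and $s$. By \eqref{eq:Sk} and \eqref{eq:uk}, the locally finite sum
\[
u=\sum_{k\geq0}\gamma_ku_k
\]
belongs to $F_1^n$. Since $\gamma_0=1$, one has
\[
Pu-f=\sum_{k\geq0}(\vartheta\gamma_k)\,u_k+\sum_{k\geq0}(\gamma_{k+1}-\gamma_k)\,sBu_k.
\]
Only the terms with $s^{-\eps}-1\leq k\leq2s^{-\eps}$ contribute. By \eqref{eq:uk}, each derivative of $Pu-f$ is bounded on $G'$ by $s^{-N}w_\eps$ for some $N$. That is, $Pu-f\in w_\eps\cN^n$.

\smallskip\noindent(ii) Set $f=Pu$. Lemma~\ref{le:constant}~(iii) gives $u\in F_2^n$, and Lemma~\ref{le:constant}~(ii) gives $u=Hf+Su$. Choose $\eps'\leq\eps$ such that $f\in w_{2\eps'}\cN^n$. For a small $\delta$, we then have $|u|\leq s$ and $|Hf|\leq s\,w_{\eps'}$ on $G_\delta^+$. For any $k$,
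\[
u=\sum_{i<k}S^iHf+S^ku.
\]
At a given $s$, take $k=\lceil s^{-\eps}\rceil$. Applying \eqref{eq:Sk} with $\varphi=w_{\eps'}$ to the sum, and with $\varphi=1$ to the last term, we get $|u|\leq3w_{\eps'}$ on the domain of \eqref{eq:Sk}. By \eqref{eq:division} and Cauchy's inequalities, each derivative of $u$ is bounded on $G'$ by $s^{-N}w_{\eps'}$ for some $N$. Hence $u\in w_{\eps'}\cN^n$.
\end{proof}

\begin{proposition}\label{pr:key}
\begin{itemize}
\item[(i)] The operator $P$ is bijective on $(\cN_c/\cZ)^n$ for $c\geq1$.
\item[(ii)] The following sequence is exact:
\[
0\to\cH^n\xrightarrow{\ s^A\ }(\cN/\cN_1)^n\xrightarrow{\ P\ }(\cN/\cN_1)^n\to0.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Injectivity is Lemma~\ref{le:neumann}~(ii). For $f\in\cN_c^n$, Lemma~\ref{le:neumann}~(i) gives $u\in F_1^n$ with $Pu\in f+\cZ^n\subset\cN_c^n$. Then $u\in\cN_c^n$ by Lemma~\ref{le:constant}~(iii) and (iv).

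\smallskip\noindent(ii) The first map is injective by Lemma~\ref{le:constant}~(ii). The composition is zero, since $Ps^Ag=-sBs^Ag\in\cN_1^n$.

Suppose that $Pu\in\cN_1^n$. As $u$ lies in some $F_c^n$, repeated use of Lemma~\ref{le:constant}~(iii) gives $u=s^Ag+u'$ with $u'\in F_1^n$. Then $Pu'\in\cN_1^n$, so that $u'\in\cN_1^n$ by Lemma~\ref{le:constant}~(iv).

Finally, Lemma~\ref{le:constant}~(i) gives $F_c^n\subset P\cN^n+F_{c+1}^n$ for all $c$. Hence $\cN^n=P\cN^n+F_1^n$, and surjectivity follows from Lemma~\ref{le:neumann}~(i).
\end{proof}

Since sheafification is exact, the proposition also holds for the associated sheaves.

\subsection{Specialization}

\begin{theorem}\label{th:nu}
For $\cM\in\BDC_{\mathrm{sp}}(\D_X^{\mathrm{op}})$, there is a functorial isomorphism of enhanced ind-sheaves on $T_\infty$
\[
\E\nu_Y\bigl(\DRE_X(\cM)\bigr)\simeq\DRE_{T_\infty}\bigl(\nu_Y(\cM)\bigr).
\]
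\end{theorem}

\begin{proof}
Write $\cM\langle\cF\rangle$ for $\cM\ltens_{\D[\nabla]}\cF$. There are globally defined morphisms, functorial in $\cM$,
\[
\cM\langle\cN^\bullet\rangle
\xrightarrow{(1)}\cM\langle\cN^\bullet/\cZ^\bullet\rangle
\xrightarrow{(2)}\cM\langle\widehat\cN^\bullet\rangle
\xleftarrow{(3)}\cM\langle\cK\ltens_{\D_{[T]}}\cH^\bullet\rangle,
\]
where $(3)$ is induced by $\kappa$. The last term is $\nu_Y(\cM)\ltens_{\D_{[T]}}\cH^\bullet[1]$. By Proposition~\ref{pr:model}, $\Q$ takes the first and last terms to the two sides of the statement. By Lemma~\ref{le:small}, it takes $(1)$ to an isomorphism. It remains to show that $(2)$ and $(3)$ are isomorphisms.

By truncation, we may assume that $\cM$ is a module. The rings $\D[\nabla]$ and $\D_{[T]}$ have finite weak global dimension, so the tensor products are computed by bounded flat resolutions of $\cM$ and $\cK$. We may therefore treat each cochain degree $m$ separately. By \eqref{eq:invert} and Lemma~\ref{le:devissage}, applied to the cones, it suffices to show that $\cL_P\ltens_\cA(\cdot)$ takes the morphisms
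\[
\cN/\cZ\to\widehat\cN\leftarrow\cK\ltens_{\D_{[T]}}\cH
\]
to isomorphisms, for every elementary operator $P$. The three terms map compatibly to $\cN/\cN_1$. We check that each of these three maps becomes an isomorphism.

\smallskip\noindent(a) For $\cN/\cZ$, this is Proposition~\ref{pr:key}~(i) with $c=1$.

\smallskip\noindent(b) The morphism $\widehat\cN\to\cN/\cN_1$ is surjective, with kernel $\varprojlim_c\cN_1/\cN_c$. By Proposition~\ref{pr:key}~(i), $P$ is bijective on each $(\cN_1/\cN_c)^n$, and hence on the limit.

\smallskip\noindent(c) By Lemma~\ref{le:formal}~(i), the matrix $U$ gives an isomorphism $\D_{[T]}^n[1]\simeq\cL_P\ltens_\cA\cK$. Hence $\cL_P\ltens_\cA\cK\ltens_{\D_{[T]}}\cH\simeq\cH^n[1]$. The morphism from this complex to $\cL_P\ltens_\cA(\cN/\cN_1)$ is $g\mapsto s^Ag$, which is an isomorphism by Proposition~\ref{pr:key}~(ii).
\end{proof}

Denote by $\sh$ the sheafification functor of \cite{DK21}, and by $i_Y\colon Y\to X$ the embedding.

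\begin{corollary}\label{co:sh}
For $\cM\in\BDC_{\mathrm{sp}}(\D_X^{\mathrm{op}})$, one has
\begin{itemize}
\item[(i)] $\sh\,\E\nu_Y\bigl(\DRE_X(\cM)\bigr)\simeq\DR_T\bigl(\nu_Y(\cM)\bigr)$,
\item[(ii)] $\E i_Y^{-1}\DRE_X(\cM)\simeq\DRE_Y\bigl(\mathrm D\tau_*\nu_Y(\cM)\bigr)$, where the direct image is algebraic along the fibers.
\end{itemize}
\end{corollary}

\begin{proof}
(i) holds since $\sh\,\cO^\E\simeq\cO$, so that $\sh\circ\DRE\simeq\DR$ on coherent complexes.

\smallskip\noindent(ii) One has $\E i_Y^{-1}\simeq\E\tau_*\,\E\nu_Y$ by \cite[Lemma~4.8]{DK19}. Now apply \eqref{eq:KS} to the projection $\overline T\to Y$, with $\cL$ the module of functions with poles at infinity.
\end{proof}

\begin{remark}\label{re:sharp}
Theorem~\ref{th:nu} does not extend to all coherent modules, whatever coherent complex one puts in place of $\nu_Y(\cM)$. Take $X=\C$, $Y=\{0\}$ and $\cM=\D_X$, and suppose that $\E\nu_Y(\cO^\E_X)\simeq\DRE_{T_\infty}(\cP)$ with $\cP$ coherent. Then $F=\sh\,\E\nu_Y(\cO^\E_X)\simeq\DR_T(\cP)$ is conic. Its microsupport is the characteristic variety of $\cP$ (\cite[Theorem~11.3.3]{KS90}), which is thus a proper analytic subset of the cotangent bundle of the line $T$. So $\cP$ is holonomic, and the stalk of $F$ at $v=1$ has finite-dimensional cohomology. On the other hand, Corollary~\ref{co:sh}~(i) for $\D_X/(x\partial_x-\lambda)\D_X$ shows that $x\partial_x-\lambda$ is not invertible on this stalk, for any $\lambda\in\C$. This is a contradiction.
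\end{remark}

\section{Microlocalization and specialization at $\infty$}\label{se:mu}

We now apply the Fourier transform to Theorem~\ref{th:nu}, and then turn to formula \eqref{eq:DK}.

\subsection{Microlocalization}
Let $V\to N$ be a real vector bundle, and let $q_1$, $q_2$ be the projections from $V_\infty\times_NV^*_\infty$. On the category $\E^{\mathrm b}_+(\mathrm I\C_{V_\infty})$, the enhanced Fourier-Sato transform is the equivalence given by (\cite[\S5.2]{DK19})
\begin{equation}\label{eq:lap}
\begin{split}
\lap K&=\E q_{2!!}\bigl(\ex^{-\langle v,\xi\rangle}\ctens\E q_1^{-1}K\bigr)\\
&\simeq\E q_{2*}\cihom\bigl(\ex^{\langle v,\xi\rangle}\otimes\pi^{-1}q_1^{-1}\omega_{V/N},\,\E q_1^!K\bigr).
\end{split}
\end{equation}
By definition, $\E\mu_Y(K)=\lap\E\nu_Y(K)$.

Assume that $V$ is holomorphic of rank $r$, and use the pairing $\Re\langle v,\xi\rangle$ in \eqref{eq:lap}. The Fourier transform $\cP^\wedge$ of $\cP\in\BDC_{\mathrm{coh}}(\D_{[V]}^{\mathrm{op}})$ is its integral transform with kernel $\e^{\langle v,\xi\rangle}$, meromorphic at infinity. In a local trivialization, it is $\cP$ with $\xi$ acting as $\partial_v$ and $\partial_\xi$ acting as $-v$. The enhanced solution complex of the kernel is $\C^\E\ctens\ex^{\Re\langle v,\xi\rangle}$ (\cite[Corollary~9.4.12]{DK16}), and enhanced de Rham complexes are stable. Comparing \eqref{eq:lap} with \eqref{eq:KS} on the projective compactifications, one gets the Laplace isomorphism of \cite{KS16} in the form
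\begin{equation}\label{eq:laplace}
\DRE_{V^*_\infty}(\cP^\wedge)\simeq\lap\DRE_{V_\infty}(\cP)[r].
\end{equation}
Set $\mu_Y(\cM)=\nu_Y(\cM)^\wedge$.

\begin{theorem}\label{th:mu}
Let $d$ be the codimension of $Y$. For $\cM\in\BDC_{\mathrm{sp}}(\D_X^{\mathrm{op}})$, there is a functorial isomorphism
\[
\E\mu_Y\bigl(\DRE_X(\cM)\bigr)[d]\simeq\DRE_{T^*_\infty}\bigl(\mu_Y(\cM)\bigr).
\]
\end{theorem}

\begin{proof}
Apply $\lap(\cdot)$ to Theorem~\ref{th:nu}, and use \eqref{eq:laplace} for $V=T$.
\end{proof}

Call an enhanced ind-sheaf \emph{perverse} if it is the enhanced de Rham complex of a holonomic module. The functors $\nu_Y$ and $\mu_Y$ take holonomic modules to holonomic modules (see \cite{LM95,Bry86}). Hence we get

\begin{corollary}
In any dimension and codimension, the functors $\E\nu_Y$ and $\E\mu_Y[d]$ preserve perverse enhanced ind-sheaves.
\end{corollary}

\subsection{Smash functor along a submanifold}
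Let $V\to N$ be a real analytic vector bundle. The smash functor $\E\sigma_V$ is defined like $\E\nu$, using $V_\infty\times\R_\infty$ as deformation space and the map $(v,s)\mapsto v/s$ in place of $p$ (\cite[\S6.1]{DK19}).

Let $Y\subset V$ be a closed submanifold such that $Y\to N$ is a submersion. Consider the dual vector bundles $V_Y=Y\times_NV$ and $V^*_Y=Y\times_NV^*$ over $Y$, and denote by $(y,\xi)$ the points of $V_Y^*$. Let $q\colon(V_Y^*)_\infty\to V^*_\infty$ be the projection. Sending a vertical vector to its normal class gives a surjective bundle map $\rho\colon V_Y\to T_YV$. Let $\iota\colon T^*_YV\to V_Y^*$ be its transpose.

\begin{theorem}\label{th:smash}
\begin{itemize}
\item[(i)] For any $K\in\E^{\mathrm b}_+(\mathrm I\C_{V_\infty})$, one has
\[
\E\sigma_{V_Y^*}\bigl(\ex^{\langle y,\xi\rangle}\ctens\E q^!\,\lap K\bigr)\simeq\E\iota_*\E\mu_Y(K).
\]
\item[(ii)] Assume that $V$ is holomorphic of rank $r$, and that $Y$ is complex of codimension $d$. Let $\cP\in\BDC_{\mathrm{coh}}(\D_{[V]}^{\mathrm{op}})$, and assume that the associated complex $\cM$ of $\D_V$-modules has specializable cohomology along $Y$. Then
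\[
\E\sigma_{V_Y^*}\bigl(\ex^{\Re\langle y,\xi\rangle}\ctens\E q^!\DRE_{V^*_\infty}(\cP^\wedge)\bigr)\simeq\E\iota_*\DRE_{(T^*_YV)_\infty}\bigl(\mu_Y(\cM)\bigr)[r-d].
\]
In particular, if $Y=N$ is the zero section,
\[
\E\sigma_{V^*}\bigl(\DRE_{V^*_\infty}(\cP^\wedge)\bigr)\simeq\DRE_{V^*_\infty}\bigl(\mu_N(\cM)\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Consider the morphism $a\colon(V_Y)_\infty\to V_\infty$ given by $a(y,v)=y+v$. It is the translation by $y$ followed by the projection to $V_\infty$. By base change (\cite[Lemma~5.4]{DK19}) and a change of variable in \eqref{eq:lap}, one has
\[
\lap(\E a^!K)\simeq\ex^{\langle y,\xi\rangle}\ctens\E q^!\,\lap K.
\]
The map $a$ is a submersion. It sends the zero section of $V_Y$ identically onto $Y$, and induces $\rho$ on the normal bundles. Then
\[
\E\sigma_{V_Y^*}\bigl(\lap(\E a^!K)\bigr)
\underset{(1)}\simeq\lap\E\nu_Y(\E a^!K)
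\underset{(2)}\simeq\lap\bigl(\E\rho^!\E\nu_Y(K)\bigr)
\underset{(3)}\simeq\E\iota_*\E\mu_Y(K).
\]
Here $(1)$ is \eqref{eq:DK} for the bundle $V_Y$. Isomorphism $(2)$ holds because $\E\nu$ commutes with smooth inverse images (\cite[\S4.3]{DK19}), and the relative dualizing complexes of $a$ and $\rho$ both come from $\omega_{Y/N}$. For $(3)$, base change gives $\lap(\E\rho_{!!}L)\simeq\E\iota^{-1}(\lap L)$ functorially in $L$, and one passes to right adjoints.

\smallskip\noindent(ii) Apply (i) to $K=\DRE_{V_\infty}(\cP)$. Then use \eqref{eq:laplace} on the left hand side, and Theorem~\ref{th:mu} on the right hand side.
\end{proof}

\end{document}
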